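\documentclass[11pt]{article}
\usepackage{a4wide,times,amsmath,amssymb,amsthm}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\sC}{\mathsf C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\AV}{\mathbf{AVAR}}
\newtheorem{assump}{Assumption}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks
\begin{document}

\begin{center}
\LARGE\textbf{Inference for High-Frequency Data without Stopping Times: Optimal Rates, Exact Efficiency Bounds, and a Robust Test of Conditional Independence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{ABSTRACT. We determine how well quadratic covariation can be estimated when observation times may depend on future prices. If $n$ times per asset look ahead by $\tau\le1/n$ on average and the noise has size $\omega$, the minimax rate is $n^{-1/2}+\omega^{1/2}n^{-1/4}+(\tau\log(e/(n\tau)))^{1/4}$. A look-ahead of $n^{-2}$ therefore rules out root-$n$ inference, and unrestricted endogeneity leads to the rate $n^{-1/4}$ even for exact prices. For polynomial leads between $n^{-2}$ and $n^{-1}$ we find the exact minimax constant, with noise for one asset and with negligible noise for any number of asynchronously observed assets. Realized kernels attain it. We also give a feasible stable central limit theorem and a conditional independence test that are valid under any dependence between times, prices and noise.}

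\section{Introduction}
Traders decide when prices are recorded, and they have every reason to tie that decision to the price. Statistics of high-frequency data must therefore cope with endogenous observation times. We study this problem for a $d$-dimensional continuous semimartingale
\begin{equation}\label{X}
X_t=X_0+\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad \Sigma_s=\sigma_s\sigma_s^\top,\quad t\in[0,1].
\end{equation}
The target is $\psi=\tr(A\int_0^1\Sigma_s\,ds)$ for a fixed symmetric matrix $A\neq0$. This covers integrated volatilities, covolatilities and portfolio variances.

For exogenous times the theory is well developed. Hayashi and Yoshida (2005) dealt with asynchronicity. Under noise the optimal rate $n^{-1/4}$ is reached by the multi-scale estimator of Zhang (2006) and the realized kernels of Barndorff-Nielsen et al.\ (2008). Efficiency bounds are due to Gloter and Jacod (2001), Rei\ss{} (2011) and Bibinger et al.\ (2014). For endogenous times without noise, Fukasawa (2010), Li et al.\ (2014) and Potiron and Mykland (2017) found that limit laws change while the rate $n^{-1/2}$ survives. With noise, Bibinger and Mykland (2016) and Koike (2017) showed that even the limit laws can survive.

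All these results on endogeneity assume stopping times, so that the decision to record a price says nothing about the next Brownian increment. This excludes a trader who sees the price slightly before the rest of the market, as in the latency races documented by Aquilina et al.\ (2022). It also excludes cleaning rules that select a tick by looking at later ticks. Enlarging the filtration does not help, because Brownian motion is not a semimartingale in a filtration that looks ahead (Ernst et al., 2017). Davis et al.\ (2018) proved that the realized variance of a Brownian path along suitable random partitions can converge to an arbitrary increasing process. Their result concerns one estimator and leaves open what the data can tell us about $\psi$.

This article answers that question. We measure anticipation by the mean lead $\tau$, the average time that passes between an observation and the moment at which it is selected. Theorem \ref{rate} gives the minimax rate for every lead, including completely arbitrary times, and every bounded noise level. Theorem \ref{exact} gives exact constants. For one asset with volatility near $\sigma$, the smallest possible half-width $a_n$ of a confidence interval with normal quantile $z$ satisfies
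\begin{equation}\label{intro}
a_n^2\sim 8\sigma^3z\Big(z\,\frac{\omega}{\sqrt n}+\sigma\sqrt{2\tau\log(1/(n\tau))}\Big).
\end{equation}
The first term is the Gloter--Jacod bound, and the second is the cost of anticipation. Behind \eqref{intro} is a simulation result, Proposition \ref{sim}: selecting times with foresight can reproduce essentially any adapted pricing error below a sharp mean-square threshold. To our knowledge these are the first minimax results for quadratic covariation under anticipating sampling.

Several ideas are borrowed. Foresight has been studied in optimal stopping by Bayraktar and Zhou (2017) and Ernst et al.\ (2017), and the logarithm in \eqref{intro} comes from L\'evy's modulus of continuity. Our optimality criterion is that of Huber (1968). Balancing worst-case bias against standard error follows Donoho (1994) and Armstrong and Koles\'ar (2018). That small price perturbations can alter volatility is familiar from models with transaction costs (Kusuoka, 1995).

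Section \ref{s2} introduces the model and gives the rates and limit theorems. Section \ref{s3} contains the efficiency bound, and Section \ref{s4} treats conditional independence. All proofs are in the Appendix.

\section{Estimating Quadratic Covariation under Anticipating Sampling}\label{s2}
Put $\delta=1/n$ and call $I_j=((j-1)\delta,j\delta]$ the $j$th cell. Fix a constant $\bar C\ge d(d+2)$.

\begin{assump}\label{a1}
The process \eqref{X} is adapted to a filtration $(\F_t)$ for which $W$ is a Brownian motion. The coefficients are progressively measurable, with $|\mu_t|\le\bar C$ and $\|\Sigma_t\|\le\bar C$.
\end{assump}

\begin{assump}\label{a2}
For $j\le n$ and $p\le d$ we observe a random time $t_j^{(p)}\in I_j$ and
\[Y_j^{(p)}=X^{(p)}_{t_j^{(p)}}+\epsilon_j^{(p)}.\]
The vectors $\epsilon_j$ are i.i.d.\ and centered, with $\E|\epsilon_j|^4\le\bar C\omega^4$ for some $\omega\in[0,1]$. Each $\epsilon_j$ is $\F_{j\delta}$-measurable and independent of $\F_{(j-1)\delta}\vee\sigma(X_s:s\le j\delta)$.
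\end{assump}

Let $\cP_n(\omega)$ be the class of all such models. Its observation times may be arbitrary functions of the entire path, the noise and further randomness.

\begin{defi}
A model has mean lead at most $\tau$ if there are stopping times $u_j^{(p)}\in[t_j^{(p)},j\delta]$ such that $t_j^{(p)}$ is $\F_{u_j^{(p)}}$-measurable and, almost surely,
\[\frac1n\sum_{j=1}^n\big(u_j^{(p)}-t_j^{(p)}\big)\le\tau,\qquad p=1,\dots,d.\]
For $\tau\in[0,1/n]$, these models form the class $\cP_n(\tau,\omega)\subset\cP_n(\omega)$.
\end{defi}

Stopping times correspond to $\tau=0$. A scheme with gaps at most $\delta/2$ and a fixed look-ahead $\tau\le\delta/2$ takes this form if we keep the first observation in each cell. Both $\tau$ and $\omega$ may depend on $n$. We write
\[\nu=\frac{\omega}{\sqrt n},\qquad L=\log\frac{e}{n\tau},\qquad\alpha=\sqrt{2\tau L}\quad(\alpha=0\text{ if }\tau=0).\]

\subsection{The Kernel Estimator and the Optimal Rate}
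A kernel is a compactly supported $C^2$ function $K:[0,\infty)\to\R^{d\times d}$ with $K(0)=A$ and $K'(0)=0$. For a bandwidth $h$ put $w_l=K(l\delta/h)$. Let $Y_0$ and $Y_{n+1}$ be the averages of the first and the last $\lceil nh\rceil$ vectors $Y_j$. With $\Delta_jY=Y_j-Y_{j-1}$, define
\begin{equation}\label{est}
\hat\psi=\sum_{j=1}^{n+1}\Delta_jY^\top A\,\Delta_jY+2\sum_{1\le k<j\le n+1}\Delta_jY^\top w_{j-k-1}\,\Delta_kY .
\end{equation}
This is the flat-top realized kernel with jittered end points of Barndorff-Nielsen et al.\ (2008), here with matrix weights.

\begin{theorem}\label{rate}
There are $c,C,n_0>0$, depending only on $d$, $A$ and $\bar C$, such that for all $n\ge n_0$, $\omega\in[0,1]$ and $\tau\in[0,1/n]$,
\begin{align}
c\sqrt{\delta+\nu+\alpha}&\le\inf_{T}\sup_{\cP_n(\tau,\omega)}\E|T-\psi|\le C\sqrt{\delta+\nu+\alpha},\label{r1}\\
c\,n^{-1/4}&\le\inf_{T}\sup_{\cP_n(\omega)}\E|T-\psi|\le C\,n^{-1/4}.\label{r2}
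\end{align}
The infima run over all estimators. The upper bounds are attained by \eqref{est} with $h=\delta+\nu+\alpha$ and $h=n^{-1/2}$, respectively. The lower bounds already hold for Brownian motions with constant covariance.
\end{theorem}

\begin{table}[t]\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
observation times&$\omega=0$&$\omega=1$\\\hline
$\tau\le 1/(n^{2}\log n)$&$n^{-1/2}$&$n^{-1/4}$\\
$\tau=n^{-b}$, $1<b\le2$&$n^{-b/4}(\log n)^{1/4}$&$n^{-1/4}$\\
$\tau=1/n$, or arbitrary&$n^{-1/4}$&$n^{-1/4}$\\\hline
\end{tabular}
\caption{Minimax rates from Theorem \ref{rate}.}\label{tab}
\end{table}

Table \ref{tab} lists the main cases. Without noise, the rate $n^{-1/2}$ is attainable if and only if $\tau=O(1/(n^2\log n))$. This threshold lies far below the sampling interval. For one-second cells in a trading day of 6.5 hours, $n^{-2}$ corresponds to 43 microseconds.

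\subsection{A Feasible Limit Theorem for Arbitrary Times}
Let $\hat\psi^\circ$ be \eqref{est} computed from the regular synchronous data $Y_j^\circ=X_{j\delta}+\epsilon_j$. If $K=kA$ with a scalar function $k$, then $\hat\psi=\tr(A\widehat{[X,X]})$ for a symmetric matrix $\widehat{[X,X]}$ that does not depend on $A$.

To estimate the variance, put $M=\lfloor h^{-1/2}\rfloor$. Let $\bar Y_l$ be the average of the $Y_j$ over the first $\lceil nh\rceil$ cells after time $l/M$, and set
\[\widehat\AV(A)=4\|k\|_2^2\,M\sum_{l=1}^{M-2}\big((\bar Y_l-\bar Y_{l-1})^\top A(\bar Y_{l+1}-\bar Y_l)\big)^2 .\]

\begin{theorem}\label{clt}
Let $h\to0$, $\delta=o(h)$ and $\nu=O(h)$.
\begin{enumerate}
\item[(i)] We have $\hat\psi-\hat\psi^\circ=o_\P(\sqrt h)$ uniformly over $\cP_n(\tau,\omega)$ if $\alpha=o(h)$, and uniformly over $\cP_n(\omega)$ if $n^{-1/2}=o(h)$.
\item[(ii)] Let $X$ not depend on $n$, let $\sigma$ be c\`adl\`ag, and let $K=kA$ and $n^{-1/2}=o(h)$. Then, for arbitrary observation times, stably with respect to $X$ and its coefficients,
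\[h^{-1/2}(\hat\psi-\psi)\stackrel{st}{\to}MN(0,\AV(A)),\qquad\AV(A)=4\|k\|_2^2\int_0^1\tr(A\Sigma_sA\Sigma_s)\,ds,\]
and $\widehat\AV(A)\to\AV(A)$ in probability.
\end{enumerate}
\end{theorem}

Since $A$ is arbitrary, (ii) is a multivariate limit theorem for $\widehat{[X,X]}$. Its rate can be arbitrarily close to the optimum \eqref{r2}.

\begin{remark}
At the usual bandwidth $h\asymp n^{-1/2}$, part (i) shows that the robustness to endogeneity found by Bibinger and Mykland (2016) persists for all $\tau=o(1/n)$. It fails for $\tau=1/n$ and small fixed $\omega$, because the lower bound caused by anticipation does not shrink with $\omega$.
\end{remark}

\section{The Efficiency Bound under Anticipating Sampling}\label{s3}
Throughout this section $n^{-2+c}\le\tau\le n^{-1-c}$ for some $c>0$, so that $L\asymp\log n$. Fix a positive definite $\Sigma$ with $\|\Sigma\|<\bar C$. The local class $\cP_n^\Sigma$ consists of the models in $\cP_n(\tau,\omega)$ with
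\[\mu=0,\qquad\cov(\epsilon_j)=\omega^2I,\qquad\sup_t\|\Sigma_t-\Sigma\|\le1/\log n.\]
The volatility may be random and discontinuous, and may depend on the price.

\subsection{The Exact Constant}
Fix $\gamma\in(0,1/2)$ and put $z=\Phi^{-1}(1-\gamma)$. The minimax half-width $\rho_n$ is the infimum of all $a$ for which some estimator $T$ satisfies
\begin{equation}\label{huber}
\P(T>\psi+a)\le\gamma\quad\text{and}\quad\P(T<\psi-a)\le\gamma\qquad\text{for all }\P\in\cP_n^\Sigma.
\end{equation}
For a positive diagonal matrix $\Pi$, let $Q_\Pi=\Sigma^{1/2}(\Sigma^{1/2}\Pi\Sigma^{1/2})^{-1/2}\Sigma^{1/2}$. This is the positive definite solution of $Q\Pi Q=\Sigma$. Define
\[\kappa(A,\Sigma)=\inf\{\tr(A\Sigma AQ_\Pi):\tr(\Pi\Sigma)=1\}.\]
The constraint bounds $\Pi$ above and hence $Q_\Pi$ below, so $\kappa(A,\Sigma)>0$.

\begin{theorem}\label{exact}
Consider either of the following cases:
\begin{enumerate}
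\item[(a)] $d=1$, $A=1$, $\Sigma=\sigma^2$, any $\omega\in[0,1]$, and $a_n^2=8\sigma^3z(z\nu+\sigma\alpha)$;
\item[(b)] any $d$ and $A$, $\nu=o(\alpha)$, and $a_n^2=8z\alpha\,\kappa(A,\Sigma)$.
\end{enumerate}
Then $\rho_n/a_n\to1$. For every $\eta>0$ and all large $n$, an estimator of the form \eqref{est} satisfies \eqref{huber} with $a=(1+\eta)a_n$.

Moreover, there are models $\P_n^0\in\cP_n^\Sigma$ with $\Sigma_t\equiv\Sigma$ and times independent of $(X,\epsilon)$ such that the following holds. If $\P(T_n\le\psi)\ge1-\gamma$ for all $\P\in\cP_n^\Sigma$, then
\begin{equation}\label{noadapt}
\liminf_{n\to\infty}\P_n^0\big(T_n\le\psi-(1-\eta)a_n\big)\ge\tfrac12\qquad\text{for every }\eta>0.
\end{equation}
The analogous statement holds for upper confidence bounds.
\end{theorem}

By \eqref{noadapt}, a procedure that is valid under anticipation pays the full cost even when the times are in fact exogenous. A preliminary test for endogeneity cannot remove this cost.

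For the covolatility of two assets with correlation $\rho$, convexity in $\Pi$ and symmetry give
\[\kappa(A,\Sigma)=2^{-3/2}\,\Sigma^{(11)}\Sigma^{(22)}\big((1+\rho)^{3/2}+(1-\rho)^{3/2}\big).\]
Outside the setting of Theorem \ref{exact}, in particular for arbitrary times and for several assets with non-negligible noise, we determine the rate but not the constant.

\subsection{Equivalence of Foresight and Pricing Errors}
Number the $N=nd$ observations by $i=(j-1)d+p$. Write $p(i)=p$ and $\varepsilon_i=\epsilon_j^{(p)}$, and put $t_0=0$.

\begin{prop}\label{sim}
There are independent random times $t_i$ with $|t_i-(i-\frac12)/N|\le1/(N\log n)$, whose law depends only on $n,d,\tau$, with the following property. Let the times, noise $\epsilon_j\sim N(0,\omega^2I)$ and a Brownian motion $B$ be independent. Here $B$ has any initial law and covariance $\Sigma'$, where $\|\Sigma'-\Sigma\|\le1/(2\log n)$. Consider pricing errors
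\[D_i=g_i+b_i^\top(B_{t_i}-B_{t_{i-1}}),\]
where $b_i$ is deterministic with $|b_i|\le\sqrt{n\tau}/\log n$, and $g_i$ is a function of $(t_k,B_{t_k})_{0\le k<i}$ and the noise of earlier cells. Suppose that for some $q<1$, with probability tending to one,
\begin{equation}\label{budget}
\max_i|g_i|\le\sqrt\tau\log^2n,\qquad\frac1n\sum_{i:\,p(i)=p}g_i^2\le q\,\Sigma^{(pp)}\alpha^2\quad(p\le d).
\end{equation}
Then there is a model in $\cP_n^\Sigma$ with $\int_0^1\Sigma_s\,ds=\Sigma'+o(1/n)$, uniformly over outcomes, whose data are within total variation $o(1)$ of
\[\big(t_i,\ B^{(p(i))}_{t_i}-D_i+\varepsilon_i\big)_{i\le N}.\]
\end{prop}

Conversely, Lemma \ref{modulus} shows that in $\cP_n^\Sigma$ the displacements $X^{(p)}_{u_j^{(p)}}-X^{(p)}_{t_j^{(p)}}$ have mean square at most $(1+o_\P(1))\Sigma^{(pp)}\alpha^2$. The threshold in \eqref{budget} thus matches the largest displacement that foresight can produce.

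\section{An Application to Conditional Independence Testing}\label{s4}
Let $d=3$ and let $X^{(3)}$ be a common factor. Bibinger and Mykland (2016) express conditional independence of the first two assets as
\[\mathbb H_0:\ \mathfrak T\Big(\int_0^1\Sigma_s\,ds\Big)=0,\qquad\mathfrak T(C)=C^{(13)}C^{(23)}-C^{(12)}C^{(33)}.\]
Let $\hat A$ be the symmetric gradient of $\mathfrak T$ at $\widehat{[X,X]}$. Assume the conditions of Theorem \ref{clt}(ii), with $\Sigma_t$ positive definite. The true gradient is nonzero because $C^{(33)}>0$. The delta method therefore gives, under $\mathbb H_0$,
\[\big(h\,\widehat\AV(\hat A)\big)^{-1/2}\,\mathfrak T\big(\widehat{[X,X]}\big)\stackrel{st}{\to}N(0,1),\]
however the times depend on prices and noise.

For arbitrary times, the detection boundary is of order $n^{-1/4}$. By \eqref{r2}, values of $|\mathfrak T|$ of larger order can be detected uniformly. In the other direction, the construction in Appendix \ref{prate} with $e=(1,1,0)^\top/\sqrt2$ gives two models at total variation distance at most $1/2$. One has three independent Brownian motions, and the other has $|\mathfrak T|\ge cn^{-1/4}$. This holds even without noise.

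\appendix
\numberwithin{equation}{section}
\bigskip
\begin{center}\Large\textbf{APPENDIX: PROOFS}\end{center}

\section{Preliminaries}
The letters $c,C$ denote generic constants. We write $\|\cdot\|_r$ for $L^r$ norms and $O_1(x)$ for a variable with $L^1$ norm at most $Cx$. Put $\Delta_jX=X_{j\delta}-X_{(j-1)\delta}$ and
\[R_j^{(p)}=X^{(p)}_{j\delta}-X^{(p)}_{t_j^{(p)}},\qquad Z_j^{(p)}=X^{(p)}_{u_j^{(p)}}-X^{(p)}_{t_j^{(p)}}.\]
Then $Y_j=Y_j^\circ-R_j$. Since $R_j$ is controlled by the oscillation of $X$ on $I_j$, the Burkholder inequality gives $\|R_j\|_4\le C\sqrt\delta$ for arbitrary times.

\begin{lemma}\label{modulus}
For every $\eta>0$ there is $C_\eta$ such that, in any model in $\cP_n(\tau,\omega)$ with $\Sigma_t^{(pp)}\le s^2\le\bar C$,
\[\delta\sum_j(Z_j^{(p)})^2\le(1+\eta)s^2\alpha^2+\Xi,\qquad\Xi\ge0,\quad\E\Xi\le C_\eta\tau.\]
\end{lemma}

\begin{proof}
We may assume $\tau>0$ and $\eta<1$. Let $\mathfrak m(r)$ be the largest absolute increment of a standard Brownian motion over subintervals of $[0,\delta]$ of length at most $r\le\delta$. Lemma 1.1.1 of Cs\"org\H o and R\'ev\'esz (1981) states that
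\[\P(\mathfrak m(r)\ge x\sqrt r)\le C_\eta(\delta/r)e^{-x^2/(2+\eta)},\qquad x>0.\]
Integration gives
\[\E\big(\mathfrak m(r)^2-(2+\eta)(1+\eta)Lr\big)_+\le C_\eta\tau e^{-\eta L},\qquad\E\,\mathfrak m(r)^2\le Cr\log(e\delta/r).\]
Take the scales $r_k=\delta(1+\eta)^{-k}$, down to the first one with $r_k\le\tau/L$. There are at most $C_\eta L$ of them. Apply the second bound at the last scale and the first bound at the others. Rounding $r$ up to the next scale, we obtain
\[\E\sup_{r\le\delta}\big(\mathfrak m(r)^2-(2+\eta)(1+\eta)^2Lr\big)_+\le C_\eta\tau.\]
On each cell, the martingale part of $X^{(p)}/s$ is a Brownian motion run on a $1$-Lipschitz clock. Apply the last bound with $r=u_j^{(p)}-t_j^{(p)}$ and average over $j$. The squared drift increments have average at most $\bar C^2\delta\tau$. Adjusting $\eta$ completes the proof.
\end{proof}

Next we expand the estimator. Assume $\delta+\nu\le Ch$ and $h\le1/2$. Put $w_l=A$ for $l<0$, $w_l'=w_{l-1}-w_l$ and $w_l''=w_l'-w_{l-1}'$. These differences vanish unless $1\le l\le Ch/\delta$. They satisfy $\|w_l'\|\le C\delta/h$ and, since $K'(0)=0$, also $\|w_l''\|\le C(\delta/h)^2$.

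For the next definitions set $Y_k=Y_k^\circ=X_0$ for $k\le0$. Let
\[S_j=\sum_{k<j}w'_{j-k}Y_k=AY_j-\sum_{k\le j}w_{j-k}\Delta_kY,\qquad v_j=(S_j-S_{j-1})/\delta .\]
Define $S_j^\circ$ and $v_j^\circ$ in the same way from $Y^\circ$, and put $U_j=AX_{j\delta}-S_j^\circ$. Then
\begin{equation}\label{Uv}
U_j=\sum_{k=1}^j\big(w_{j-k}\Delta_kX-w'_{j-k}\epsilon_k\big),\qquad
\delta v_j^\circ=\sum_{k=1}^{j}\big(w'_{j-k}\Delta_kX+w''_{j-k}\epsilon_k\big).
\end{equation}
The Burkholder and Minkowski inequalities yield
\begin{equation}\label{mom}
\|U_j\|_4\le C\sqrt h,\quad\|v_j^\circ\|_4\le \frac C{\sqrt h},\quad\|S_j-S_j^\circ\|_2\le C\sqrt\delta,\quad\|v_j-v_j^\circ\|_2\le \frac{C\sqrt\delta}h.
\end{equation}

\begin{lemma}\label{expand}
Let $\cM=2\sum_{j=1}^n(U_{j-1}^\top\Delta_jX+\delta\,v_j^{\circ\top}\epsilon_j)$. Then $\cM=O_1(\sqrt h)$, and
\begin{align}
\hat\psi-\psi&=\cM+O_1(\sqrt{\delta/h}+h)&&\text{in }\cP_n(\omega),\label{e1}\\
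\hat\psi-\psi&=\cM-2\delta\sum_jv_j^\top Z_j+O_1(\sqrt\delta+h)&&\text{in }\cP_n(\tau,\omega).\label{e2}
\end{align}
In the second case, $\delta\sum_jv_j^\top Z_j=O_1(\alpha/\sqrt h)$.
\end{lemma}

\begin{proof}
The bound on $\cM$ follows from \eqref{mom} and the martingale isometry.

Consider the quadratic form \eqref{est} at the end points $Y_0=X_0$ and $Y_{n+1}=X_1$. Its gradient in $Y_{n+1}$ is $2(AX_1-S_n)$, which has $L^2$ norm $O(\sqrt h)$. Its gradient in $Y_0$ is $-2\sum_{j\ge1}w_{j-2}^\top\Delta_jY$, and summation by parts gives the same bound. The actual end points differ from $X_0$ and $X_1$ by $O(\sqrt h)$ in $L^2$. So we may use the exact end points at a cost of $O_1(h)$.

With these end points, summation by parts gives the pathwise identity
\begin{align*}
\hat\psi&=X_1^\top AX_1-X_0^\top AX_0-2\sum_{j=1}^{n+1}S_{j-1}^\top\Delta_jY
=\sum_{j=1}^n\Delta_jX^\top A\Delta_jX+\cM-2\delta\sum_{j=1}^nv_j^\top R_j+2\mathcal R,\\
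\mathcal R&=\sum_j\big((S^\circ_{j-1}-S_{j-1})^\top\Delta_jX+\delta(v_j-v_j^\circ)^\top\epsilon_j\big)
=\sum_kR_k^\top\sum_j\big(w_{j-1-k}^{\prime\top}\Delta_jX-w_{j-k}^{\prime\prime\top}\epsilon_j\big).
\end{align*}
By It\^o's formula, $\sum_j\Delta_jX^\top A\Delta_jX=\psi+O_1(\sqrt\delta)$. The last inner sum and $\delta v_j$ both have $L^2$ norm $O(\delta/\sqrt h)$. Thus \eqref{e1} follows from the Cauchy--Schwarz inequality, which needs no independence.

In $\cP_n(\tau,\omega)$, both $S_j$ and $v_j$ are $\F_{(j-1)\delta}$-measurable. The first expression for $\mathcal R$, the isometry and \eqref{mom} give $\mathcal R=O_1(\sqrt\delta)$. Each component of $R_j-Z_j$ is an increment of $X$ from a stopping time to $j\delta$. Optional sampling therefore gives $\delta\sum_jv_j^\top(R_j-Z_j)=O_1(\delta/\sqrt h)$, which proves \eqref{e2}. The final claim follows from Cauchy--Schwarz and Lemma \ref{modulus}.
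\end{proof}

\begin{lemma}\label{ar}
Let $G_0=0$ and $G_i=(I-\chi\Gamma_i)G_{i-1}+\sqrt\chi\,\Theta_i\xi_i$ for $i\le N$, with independent standard Gaussian vectors $\xi_i$. Suppose $\chi\to0$ and $N\chi\to\infty$. Suppose also that the deterministic matrices $\Gamma_i,\Theta_i$ converge uniformly in $i$ to $\Gamma,\Theta$, where $\Gamma$ has positive eigenvalues. Then $\max_i|G_i|=O_\P(\sqrt{\log N})$. The average of $G_iG_i^\top$ over each residue class modulo $d$ converges in probability to the solution $\sC$ of $\Gamma\sC+\sC\Gamma^\top=\Theta\Theta^\top$.
\end{lemma}

\begin{proof}
Use the norm $(x^\top Ox)^{1/2}$, where $O\Gamma+\Gamma^\top O=I$. In this norm, $\|I-\chi\Gamma_i\|\le1-c\chi$. Iterating the covariance recursion gives
\[\|\cov(G_i)-\sC\|\le Ce^{-c\chi i}+o(1),\qquad\|\cov(G_i,G_k)\|\le Ce^{-c\chi|i-k|}.\]
By the Gaussian fourth moment formula, the averages have variance $O(1/(N\chi))$. A union bound controls the maximum.
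\end{proof}

\section{Proofs of Section \ref{s2}}
\subsection{Proof of Theorem \ref{rate}}\label{prate}
The upper bounds follow from Lemma \ref{expand}. The lower bound in \eqref{r2} follows from \eqref{r1} with $\tau=1/n$.

For \eqref{r1}, choose a unit vector $e$ with $e^\top Ae\ne0$. Let $X$ be a Brownian motion with volatility $s\in\{1,1+\theta\}$ in direction $e$, plus an independent standard Brownian motion in $e^\perp$. Use synchronous times and isotropic Gaussian noise. The problem is then one-dimensional. If the two data laws have total variation distance at most $1/2$, the minimax risk is at least $c\theta$.

For regular times and $X_0=0$, the covariance matrix of the observed increments has eigenvalues $s^2\delta+4\omega^2\sin^2\frac{(2k-1)\pi}{4n+2}$, $k\le n$, with eigenvectors not depending on $s$. The Kullback--Leibler divergence is therefore at most
\[C\theta^2\sum_{k\le n}(1+\nu^2k^2)^{-2}\le C\theta^2/(\delta+\nu).\]
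This gives the classical lower bound $c\sqrt{\delta+\nu}$.

It remains to prove the bound $c\sqrt\alpha$. We may assume $\tau\ge n^{-3}$, since otherwise $\alpha\le\delta$. By monotonicity in $\tau$, we may also assume that $J=\lceil1/(n\tau)\rceil$ exceeds a large absolute constant. Adding the same independent noise to both models cannot increase their distance, so we ignore the noise. Put
\[a=\tfrac1{10}\sqrt{\delta\log J/(2J)}\asymp\alpha,\qquad\theta=c_0\sqrt a\le n^{-1/4},\]
with a small absolute constant $c_0$. We construct two paths that meet in every cell.

\emph{Step 1: keeping the paths close.} Let $B$ be a standard Brownian motion under $\P_1$, and solve
\[dD_t=\theta\,dB_t-g(D_t)\,dt,\qquad D_0=0,\qquad g(x)=\frac{3\theta^2x}{a^2-x^2}.\]
The generator maps the nonnegative function $-\log(1-x^2/a^2)$ to
\[\theta^2\frac{a^2-5x^2}{(a^2-x^2)^2}\le\theta^2\Big(\frac2{a^2}-\frac{x^2}{(a^2-x^2)^2}\Big).\]
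By It\^o's formula and localization, $D$ never reaches $\pm a$, and $\E_1\int_0^1g(D_t)^2dt\le18c_0^4$.

Let $\varsigma$ be the first time at which $\int_0^tg(D_s)^2ds=1/16$, and put $\tilde B_t=B_t+\int_0^{t\wedge\varsigma}g(D_s)\,ds$. By Girsanov's theorem, $\tilde B$ is a Brownian motion under a measure $\P_0$. Pinsker's inequality gives $\|\P_1-\P_0\|_{TV}\le1/8$. With $\P_1$-probability at least $1-288c_0^4$ we have $\varsigma\ge1$, and then
\begin{equation}\label{close}
|(1+\theta)B_t-\tilde B_t|=|D_t|<a\qquad\text{for all }t\le1.
\end{equation}

\emph{Step 2: forcing crossings.} Split the first half of each cell into $J$ short windows of equal length. The second half is one long window. Attach to every window an independent standard Brownian bridge
\[\mathfrak b=\zeta\,\mathfrak s+\mathfrak b^\perp,\qquad\mathfrak s(x)=\frac{\sin(2\pi x)}{\sqrt2\,\pi},\]
where the Karhunen--Lo\`eve coefficient $\zeta\sim N(0,1)$ is independent of $\mathfrak b^\perp$. Define a second standard bridge $\mathfrak b'=\zeta'\mathfrak s+\mathfrak b^\perp$ as follows. On short windows take $\zeta'=-\zeta$. On long windows take $\zeta'=\Phi^{-1}((\Phi(\zeta)+\frac12)\bmod1)$, so that $|\zeta-\zeta'|\ge\sqrt{\pi/2}$.

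Let $X^1/(1+\theta)$ agree with $B$ at the window end points, and fill the windows with the rescaled bridges $\mathfrak b$. Construct $X^0$ from $\tilde B$ and $\mathfrak b'$ in the same way. Under $\P_k$, the process $X^k$ is a Brownian motion with volatility $1+k\theta$. This remains true if, at the end of each window, we add $B$ and both bridges on that window to its filtration.

Suppose that \eqref{close} holds and that $\theta\|\mathfrak b\|_\infty\le1/10$ on all windows. The second event has probability $1-o(1)$, because there are at most $3n^3$ windows. On a window of length $l$, the difference $X^1-X^0$ is then within $a+\sqrt l/10$ of $\sqrt l(\zeta-\zeta')\mathfrak s$. Since $\mathfrak s(1/4)=-\mathfrak s(3/4)>0.22$, the difference changes sign in every long window. It also changes sign in every short window with $|\zeta|\ge\sqrt{\log J}$.

\emph{Step 3: choosing the times.} In cell $j$, select the first short window with $|\zeta|\ge\sqrt{\log J}$, or the long window if there is none. Let $u_j$ be its right end point. Let $t_j$ be the first meeting time of $X^0$ and $X^1$ in the middle half of that window. Set $t_j=u_j$ instead if there is no such time, or if the window is long and $\lfloor n^2\tau\rfloor$ long windows have already been selected. Short windows and long windows each contribute at most $\tau/2$ to the mean lead. Both models therefore belong to $\cP_n(\tau,\omega)$.

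For large $J$ we have $\P(|\zeta|\ge\sqrt{\log J})\ge J^{-2/3}$. A cell thus selects its long window with probability at most $e^{-J^{1/3}}$. By Markov's inequality, the quota is exceeded with probability at most $Je^{-J^{1/3}}$. Outside the exceptional events, $X^0_{t_j}=X^1_{t_j}$ for all $j$. The distance between the data laws is hence at most
\[\tfrac18+288c_0^4+Je^{-J^{1/3}}+o(1)\le\tfrac12.\]
This completes the proof.\hfill$\Box$

\subsection{Proof of Theorem \ref{clt}}
Part (i) follows from Lemma \ref{expand}, since $\hat\psi$ and $\hat\psi^\circ$ have the same leading term $\cM$.

For (ii), we have $\nu=o(h)$. The noise and the drift inside $U_j$ therefore contribute $o_\P(\sqrt h)$ to $\cM$. Thus $h^{-1/2}\cM=2\int_0^1\bar U_t^\top dX_t+o_\P(1)$, where
\[\bar U_t=h^{-1/2}\sum_{l<j}w_{j-1-l}\int_{I_l}\sigma_s\,dW_s,\qquad t\in I_j.\]
Both $\bar U_t$ and
\[\bar U_t\bar U_t^\top-h^{-1}\sum_{l<j}w_{j-1-l}\Big(\int_{I_l}\Sigma_s\,ds\Big)w_{j-1-l}^\top\]
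are bounded in $L^2$ and centered given $\F_{(t-Ch)_+}$. Their integrals over any fixed interval therefore have variance $O(h)$. The subtracted sum converges boundedly to $\|k\|_2^2A\Sigma_tA$ for almost every $t$.

Approximating $\mu$, $\sigma$ and $\Sigma$ by step processes in $L^2(dt\otimes\P)$, we conclude that, in probability,
\[\int_0^t\bar U_s^\top\mu_s\,ds\to0,\qquad\int_0^t\bar U_s^\top\sigma_s\,ds\to0,\qquad\int_0^t\bar U_s^\top\Sigma_s\bar U_s\,ds\to\|k\|_2^2\int_0^t\tr(A\Sigma_sA\Sigma_s)\,ds.\]
We use Theorem 2-1 of Jacod (1997) in the following form. If the quadratic variations of a sequence of square-integrable integrals against $W$ converge in probability to an absolutely continuous process, and their covariations with $W$ tend to zero, then the integrals converge stably to the corresponding centered mixed normal law. This proves the limit theorem.

Finally, $\|\bar Y_l-X_{l/M}\|_4\le C\sqrt h$. Replacing $\bar Y_l$ by $X_{l/M}$ thus changes $\widehat\AV(A)$ by $O_1(\sqrt{hM})$, which tends to zero. Freezing the c\`adl\`ag coefficient $\sigma$ at $(l-1)/M$ in the $l$th summand and dropping the drift causes a further $L^1$ error $o(1)$. The summand then has conditional mean $M^{-2}\tr(A\Sigma_{(l-1)/M}A\Sigma_{(l-1)/M})$. The centered statistic has variance $O(1/M)$, and a Riemann sum gives the claim.\hfill$\Box$

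\section{Proofs of Section \ref{s3}}
\subsection{Proof of Proposition \ref{sim}}
Replace $g_i$ by zero from the first index at which \eqref{budget} would be violated. This changes the target law by $o(1)$, so we may assume that \eqref{budget} always holds. Write $q=(1-\eta)^2$ with $\eta\in(0,1)$, and put
\[\ell_i=\eta\tau+\frac{g_i^2}{2(1-\eta)\Sigma^{(pp)}L},\qquad p=p(i),\qquad\ell_0=0.\]
These will be the leads. Their mean for each asset is at most $\tau$, and $\ell_i\le\Lambda:=\tau\log^4n$ for large $n$. Put
\[k_n=\Big\lfloor\frac1{N\Lambda\log n}\Big\rfloor,\qquad\pi_n=\frac{2\log n}{k_n},\qquad\varrho=\frac\tau{\log n}.\]
Then $\log(1/\pi_n)=(1+o(1))L$. The candidates for $t_i$ are $(i-\frac12)/N+k\Lambda$, $0\le k<k_n$. In the target law they are examined in order. Each is accepted independently with probability $\pi_n$, except that the last is always accepted. This defines the times in the proposition.

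\emph{Step 1: the target in sequential form.} Put
\[\Delta=t_i-t_{i-1},\qquad y_i=B_{t_i+\varrho}-B_{t_{i-1}+\varrho},\qquad r_i=B_{t_i+\varrho}-B_{t_i}.\]
Given the times, the pairs $(y_i,r_i)$ are independent, with
\begin{equation}\label{yr}
y_i\sim N(0,\Delta\Sigma'),\qquad r_i\mid y_i\sim N\big(\varrho y_i/\Delta,\ \varrho(1-\varrho/\Delta)\Sigma'\big).
\end{equation}
We will arrange that $X_{u_i}=B_{t_i+\varrho}$, where $u_i=t_i+\ell_i$. The desired relation $X^{(p)}_{t_i}=B^{(p)}_{t_i}-D_i$ then says that $X^{(p)}_{u_i}-X^{(p)}_{t_i}$ equals
\[x_i^*=r_i^{(p)}+g_i+b_i^\top(y_i+r_{i-1}-r_i).\]
Let $\mathcal H_i$ be generated by $B_0$, $r_0$, $(t_k,y_k,r_k)_{1\le k<i}$ and the noise of earlier cells. Given $\mathcal H_i$, $t_i$ and $y_i=y$, the variable $x_i^*$ has a Gaussian density $f_0$. Its mean and variance are
\[m_0=g_i+b_i^\top(y+r_{i-1})+(y^{(p)}-b_i^\top y)\varrho/\Delta,\qquad s_0^2=(1+o(1))\varrho\,\Sigma^{(pp)}.\]

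\emph{Step 2: the price process.} Start at $X_0=B_0+r_0$ with $u_0=0$, and proceed through the slots $((i-1)/N,i/N]$. The $\sigma$-field $\mathcal H_i$, and hence $\ell_i$, is known at the start of slot $i$. Let $X$ have no drift, and let its covariance be $(1-2N(\ell_i-\ell_{i-1}))\Sigma'$ on the first half of the slot and $\Sigma'$ on the second half. Independent Gaussian noise is revealed at the end of each cell.

Since $N\Lambda=O(n^{-c}\log^4n)$, the covariance stays within $1/\log n$ of $\Sigma$. By telescoping, $\int_0^1\Sigma_s\,ds=(1-\ell_N)\Sigma'$.

A candidate $t$ is examined at time $t+\ell_i$, using
\[y=X_{t+\ell_i}-X_{u_{i-1}},\qquad x=X^{(p)}_{t+\ell_i}-X^{(p)}_t.\]
The covariance was chosen so that $y\sim N(0,\Delta\Sigma')$ given $\mathcal H_i$, with $\Delta=t-t_{i-1}$. Given also $y$, the variable $x$ has a Gaussian density $f_1$, with mean and variance
\[m_1=\ell_iy^{(p)}/\Delta,\qquad s_1^2=(1+o(1))\ell_i\Sigma^{(pp)}.\]

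\emph{Step 3: the density ratio.} Call $y$ good if $|y|+|r_{i-1}|\le n^{-1/2}\log n$. For good $y$ and large $n$ we have $|m_0-m_1-g_i|\le2\sqrt\tau$. Since $\varrho=o(\ell_i)$, the definition of $\ell_i$ gives, uniformly,
\begin{equation}\label{ratio}
\sup_x\frac{f_0(x)}{f_1(x)}=\frac{s_1}{s_0}\exp\Big(\frac{(m_0-m_1)^2}{2(s_1^2-s_0^2)}\Big)\le e^{(1-\eta+o(1))L}\le\frac1{\pi_n}.
\end{equation}
Using fresh randomization, accept the candidate with probability $\pi_nf_0(x)/f_1(x)$ if $y$ is good, and with probability $\pi_n$ otherwise. Always accept the last candidate. The accepted candidate is $t_i$. Then $u_i=t_i+\ell_i$ is a stopping time within the slot, and $t_i$ is $\F_{u_i}$-measurable.

\emph{Step 4: the resulting law.} We claim that earlier rejections do not change the Gaussian law of $(y,x)$ given $\mathcal H_i$. Suppose this holds for one candidate. Given $y$, that candidate is rejected with probability exactly $1-\pi_n$. Rejection therefore leaves the law of $y$ unchanged. Since $\ell_i\le\Lambda$, the next pair is a function of this $y$ and of new, independent Brownian increments. The claim follows by induction.

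Hence $t_i$ has the target law given $\mathcal H_i$, and $y_i=X_{u_i}-X_{u_{i-1}}$ satisfies \eqref{yr}. Suppose that $y_i$ is good and the accepted candidate is not the last. Then the accepted $x$ has conditional density $f_0$. At time $u_i$, draw $r_i$ from the law \eqref{yr} conditioned on $x_i^*=x$. In all other cases draw $r_i$ directly from \eqref{yr}. Either way, $r_i$ has the law \eqref{yr} given $(\mathcal H_i,t_i,y_i)$.

It follows that the times, the noise and the variables $B_{t_i}:=X_{u_i}-r_i$ have exactly the target joint law. Moreover, $X^{(p)}_{t_i}=B^{(p)}_{t_i}-D_i$ for all $i$, unless some $y_i$ is not good or some last candidate is reached. These events have total probability at most $CNe^{-c\log^2n}+N(1-\pi_n)^{k_n-1}=o(1)$.\hfill$\Box$

\subsection{Proof of Theorem \ref{exact}: Upper Bound}
Take $h=\nu/\sigma+\alpha/z$ in case (a), and $h=\alpha/z$ in case (b). Then $\delta=o(h)$. It suffices to argue along subsequences on which $\nu/h\to\bar\nu$ and $\alpha/h\to\bar\alpha$. For a fixed kernel put
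\[\sC_0=\int_0^\infty(K\Sigma K^\top+\bar\nu^2K'K'^\top),\qquad\sC_1=\int_0^\infty(K'\Sigma K'^\top+\bar\nu^2K''K''^\top).\]

Consider any sequence of models in $\cP_n^\Sigma$. By \eqref{Uv}, the conditional means of $U_jU_j^\top/h$ and $hv_j^\circ v_j^{\circ\top}$ given $\F_{j\delta-Ch}$ converge to $\sC_0$ and $\sC_1$, uniformly over $j\delta\ge Ch$. After subtracting these means, the variables are bounded in $L^2$ and uncorrelated at time distances above $Ch$. Together with \eqref{mom}, this gives, in probability,
\[\frac\delta h\sum_jU_jU_j^\top\to\sC_0,\qquad\delta h\sum_jv_j^\circ v_j^{\circ\top}\to\sC_1,\qquad\delta h\sum_jv_jv_j^\top\to\sC_1.\]
The fourth moments of the martingale increments of $\cM/\sqrt h$ sum to $O(\delta)$. The martingale central limit theorem therefore yields
\[\cM/\sqrt h\to N(0,s^2),\qquad s^2=4\tr(\Sigma\sC_0)+4\bar\nu^2\tr\sC_1.\]

Let $\Pi$ be positive diagonal with $\tr(\Pi\Sigma)=1$. Since $L\to\infty$, Lemma \ref{modulus} gives $\delta\sum_jZ_j^\top\Pi Z_j\le(1+o_\P(1))\alpha^2$. By Cauchy--Schwarz,
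\[h^{-1/2}\Big|2\delta\sum_jv_j^\top Z_j\Big|\le b+o_\P(1),\qquad b=2\bar\alpha\sqrt{\tr(\Pi^{-1}\sC_1)}.\]
By \eqref{e2}, for every $\eta>0$ the estimator eventually satisfies \eqref{huber} with $a=(zs+b+\eta)\sqrt h$.

It remains to choose $K$. The quantities $s$ and $b$ are continuous in $K$ for the Sobolev norm $H^2$, and for $H^1$ if $\bar\nu=0$. By approximation we may use any smooth exponentially decaying $K$ with $K(0)=A$, provided that $K'(0)=0$ when $\bar\nu>0$.

In case (a), write $\bar\nu=\sigma\beta$, so that $\bar\alpha=z(1-\beta)$. Let $K$ solve $K+\beta K'=e^{-x}$ with $K(0)=1$. Then $K'(0)=0$ if $\beta>0$. Squaring and integrating this equation and its derivative gives $\sC_0=\sigma^2(\frac12+\beta)$ and $\sC_1=\sigma^2/2$. Hence
\[s=\sqrt2\,\sigma^2(1+\beta),\qquad b=\sqrt2\,\sigma^2z(1-\beta),\qquad(zs+b)^2h=8z^2\sigma^4h=a_n^2.\]

In case (b), $\bar\nu=0$ and $\bar\alpha=z$. Put $Q=Q_\Pi$, $\Gamma=\Pi Q$ and $K(x)=e^{-x\Gamma}A$. Then $\Gamma\sC_0+\sC_0\Gamma^\top=A\Sigma A$ and $\sC_1=\Gamma\sC_0\Gamma^\top$. Since $Q\Gamma=\Sigma$,
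\[\tr(\Pi^{-1}\sC_1)=\tr(\Sigma\sC_0)=\tfrac12\tr(A\Sigma AQ).\]
Thus $(zs+b)^2h=8z\alpha\tr(A\Sigma AQ)$. Taking the infimum over $\Pi$ gives $a_n^2$.\hfill$\Box$

\subsection{Proof of Theorem \ref{exact}: Lower Bound}
Let $\P_n^0$ be the model with constant covariance $\Sigma$, Gaussian noise and the exogenous times of Proposition \ref{sim}. Take $X_0\sim N(0,\sigma\nu)$ in case (a), and $X_0=0$ in case (b). Put $\psi_0=\tr(A\Sigma)$.

For each $\eta>0$ we construct models $\P_n^\pm\in\cP_n^\Sigma$ with two properties.
\begin{enumerate}
\item[(P1)] For large $n$, $\pm(\psi-\psi_0)>(1-\eta)a_n$ holds $\P_n^\pm$-almost surely.
\item[(P2)] After a change of $o(1)$ in total variation, the data laws of $(\P_n^\pm,\P_n^0)$ are a common randomization of a pair of laws whose log-likelihood ratio converges, under the first law, to $N(z'^2/2,z'^2)$ with $z'<z$.
\end{enumerate}
By (P2) and the Neyman--Pearson lemma, data events with $\P_n^\pm(E_n)\ge1-\gamma$ satisfy
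\[\liminf_n\P_n^0(E_n)\ge\Phi(z-z')>\tfrac12.\]
Together with (P1), this proves \eqref{noadapt} and its counterpart for upper bounds. It also proves $\liminf\rho_n/a_n\ge1$. Indeed, if \eqref{huber} held with $a=(1-\eta)a_n$, both $\{T>\psi_0\}$ and $\{T<\psi_0\}$ would eventually have $\P_n^0$-probability above $1/2$.

Passing to subsequences, we may assume either $\nu=o(\alpha)$, or $d=1$ and $\nu\ge c\alpha$. In the first situation (a) is a special case of (b), because $\kappa(1,\sigma^2)=\sigma^4$. We work conditionally on the times. All estimates are uniform in them, since $t_i-t_{i-1}=(1+o(1))/N$ for $i\ge2$. The shorter first gap has no asymptotic effect.

\emph{Case 1: $\nu=o(\alpha)$.} For $\iota>0$, minimize
\[f_\iota(\Pi)=\tr\big((A\Sigma A+\iota I)Q_\Pi\big)\qquad\text{subject to }\tr(\Pi\Sigma)=1.\]
A minimizer exists, because a bound on $Q$ bounds $\Pi=Q^{-1}\Sigma Q^{-1}$ from below. The minimal value, also denoted $f_\iota$, tends to $\kappa=\kappa(A,\Sigma)$ as $\iota\downarrow0$.

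At the minimizer put $\Gamma=\Pi Q$. Let $\sC$ and $\sC_\iota$ solve
\[\Gamma\sC+\sC\Gamma^\top=A\Sigma A,\qquad\Gamma\sC_\iota+\sC_\iota\Gamma^\top=A\Sigma A+\iota I,\]
so that $\sC\le\sC_\iota$. Differentiating $Q\Pi Q=\Sigma$ shows that $\partial f_\iota/\partial\Pi^{(pp)}=-(Q\sC_\iota Q)^{(pp)}$. The Lagrange condition is therefore $(Q\sC_\iota Q)^{(pp)}=c_\iota\Sigma^{(pp)}$ for all $p$. Multiplying by $\Pi^{(pp)}$ and summing gives $c_\iota=\tr(\Sigma\sC_\iota)=f_\iota/2$. Consequently,
\begin{equation}\label{foc}
(Q\sC Q)^{(pp)}\le c_\iota\Sigma^{(pp)},\qquad\tr(\Sigma\sC)\le c_\iota.
\end{equation}

Fix $q\in(0,1)$, and put $h=\alpha/z$, $\chi=1/(Nh)$ and $\lambda=\pm q\sqrt{z\alpha/c_\iota}$. Let $B'$ be a Brownian motion from zero with covariance $\Sigma$, and write $\Delta_iB'=B'_{t_i}-B'_{t_{i-1}}$. Set $B=X_0+(I+\lambda QA)B'$, with $X_0$ distributed as under $\P_n^0$. Define
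\[V_0=0,\qquad V_i=(I-\chi\Gamma)V_{i-1}+A\Delta_iB',\qquad D_i=\lambda(QV_i)^{(p(i))}.\]
These errors have the form required in Proposition \ref{sim}. Indeed $g_i=\lambda(Q(I-\chi\Gamma)V_{i-1})^{(p(i))}$, and $|b_i|=O(\sqrt\alpha)=o(\sqrt{n\tau}/\log n)$ because $n^2\tau\ge n^c$.

Apply Lemma \ref{ar} to $V_i/\sqrt h$. It gives $\max_i|g_i|=O_\P(\sqrt\tau\log n)$ and, by \eqref{foc},
\[\frac1n\sum_{p(i)=p}g_i^2=\lambda^2h\big((Q\sC Q)^{(pp)}+o_\P(1)\big)\le(q^2+o_\P(1))\Sigma^{(pp)}\alpha^2.\]
So \eqref{budget} holds, and the proposition supplies models $\P_n^\pm$. In these models,
\[\pm(\psi-\psi_0)=(2+o(1))|\lambda|\tr(A\Sigma AQ)\ge(q+o(1))\sqrt{\kappa/f_\iota}\;a_n.\]
This gives (P1) for $q$ close to $1$ and $\iota$ small.

Up to total variation $o(1)$, the data are noisy coordinates of the vectors $B_{t_i}-\lambda QV_i$. Since $Q\Gamma=\Sigma$, these vectors have increments $\Delta_iB'+\lambda\chi\Sigma V_{i-1}$, where $V_{i-1}$ is a function of their past. Their log-likelihood ratio with respect to the Brownian law with covariance $\Sigma$ is
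\[\sum_i\big(\varphi_i^\top\xi_i+\tfrac12|\varphi_i|^2\big),\qquad\varphi_i=\frac{\lambda\chi\,\Sigma^{1/2}V_{i-1}}{\sqrt{t_i-t_{i-1}}},\]
where $\xi_i$ are the standardized increments of $B'$. By Lemma \ref{ar} and \eqref{foc}, in probability,
\[\sum_i|\varphi_i|^2\to z'^2:=q^2z^2\tr(\Sigma\sC)/c_\iota<z^2,\qquad\max_i|\varphi_i|\to0.\]
The martingale central limit theorem gives (P2).

\emph{Case 2: $d=1$ and $\nu\ge c\alpha$.} Put $h=\nu/\sigma+\alpha/z\asymp\nu$, $\beta=\nu/(\sigma h)$ and $\theta=\pm qz\sqrt{2h}$. Note that $\nu/\omega^2=\delta/\nu\to0$.

Consider the Kalman filter for a noisily observed Brownian motion with volatility $s$ and initial law $N(0,s\nu)$. Its prediction variances $P_i$, innovation variances $F_i$ and gains $H_i$ satisfy
\[P_1=s\nu+s^2t_1,\quad F_i=P_i+\omega^2,\quad H_i=\frac{P_i}{F_i},\quad P_{i+1}=P_i-\frac{P_i^2}{F_i}+s^2(t_{i+1}-t_i).\]
The recursion is increasing in $P_i$. At $P_i=(1\pm\iota)s\nu$, its increment is $s^2\delta(1-(1\pm\iota)^2+o(1))$. So for each $\iota\in(0,1)$ it eventually preserves the interval $s\nu[1-\iota,1+\iota]$. It follows that $P_i\sim s\nu$ and $H_i\sim s\delta/\nu$, uniformly in $i$ and in $s$ near $\sigma$.

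The derivative with respect to $s$ satisfies
\[\dot P_1\sim\nu,\qquad\dot P_{i+1}=(1-H_i)^2\dot P_i+2s(t_{i+1}-t_i).\]
The same argument gives $\dot P_i\sim\nu$ uniformly. Use superscripts $\theta$ and $0$ for $s=\sigma(1+\theta)$ and $s=\sigma$. Then, uniformly in $i$,
\begin{equation}\label{kal}
\beta H_i^0\sim\delta/h,\qquad(H_i^\theta-H_i^0)\sqrt{F_i^\theta}\sim\theta\sigma\sqrt\delta,\qquad F_i^\theta/F_i^0-1=O(\theta\delta/\nu).
\end{equation}

Let $B$ have volatility $\sigma(1+\theta)$ and the corresponding initial law. Its innovation representation is $B_{t_i}+\epsilon_i=m_i^\theta+\sqrt{F_i^\theta}\,\xi_i$, with independent standard normal $\xi_i$. Starting from $m_1^0=0$, define recursively
\[G_i=m_i^\theta-m_i^0,\quad D_i=(1-\beta)G_i,\quad Y_i=B_{t_i}+\epsilon_i-D_i,\quad m_{i+1}^0=m_i^0+H_i^0(Y_i-m_i^0).\]
Thus $m_i^0$ is the prediction of $Y_i$ that is correct under $\P_n^0$. We have
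\[Y_i-m_i^0=\beta G_i+\sqrt{F_i^\theta}\,\xi_i,\qquad G_{i+1}=(1-\beta H_i^0)G_i+(H_i^\theta-H_i^0)\sqrt{F_i^\theta}\,\xi_i.\]
By \eqref{kal} and Lemma \ref{ar} with $\chi=\delta/h$,
\[\frac1n\sum_iG_i^2=(1+o_\P(1))\,q^2z^2\sigma^2h^2,\qquad\max_i|G_i|=O_\P(h\sqrt{\log n}).\]
Since $(1-\beta)h=\alpha/z$, Proposition \ref{sim} applies with $g_i=D_i$ and $b_i=0$. The resulting models satisfy $\pm(\psi-\psi_0)\sim2|\theta|\sigma^2=qa_n$. This gives (P1) for $q$ close to $1$.

Finally, put $\varphi_i=\beta G_i/\sqrt{F_i^0}$. By \eqref{kal}, $\sum_i(F_i^\theta/F_i^0-1)^2=O(\delta/h)\to0$. The log-likelihood ratio of $(Y_i)$ with respect to $\P_n^0$ is therefore $\sum_i(\varphi_i\xi_i+\frac12\varphi_i^2)+o_\P(1)$. Here $\max_i|\varphi_i|\to0$ in probability, and
\[\sum_i\varphi_i^2=(1+o_\P(1))\frac{\beta^2q^2z^2\sigma^2h^2}{\nu^2}\to q^2z^2.\]
The martingale central limit theorem gives (P2) with $z'=qz$.\hfill$\Box$

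\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aquilina, M., E. Budish and P. O'Neill (2022). Quantifying the high-frequency trading ``arms race''. \emph{Quart. J. Econ.} 137.

Armstrong, T. B. and M. Koles\'ar (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86.

Barndorff-Nielsen, O. E., P. R. Hansen, A. Lunde and N. Shephard (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. \emph{Econometrica} 76.

Bayraktar, E. and Z. Zhou (2017). On an optimal stopping problem of an insider. \emph{Theory Probab. Appl.} 61. arXiv:1301.3100.

Bibinger, M., N. Hautsch, P. Malec and M. Rei\ss{} (2014). Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. \emph{Ann. Statist.} 42.

Bibinger, M. and P. A. Mykland (2016). Inference for multi-dimensional high-frequency data with an application to conditional independence testing. \emph{Scand. J. Statist.} 43. Preprint 2013.

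Cs\"org\H o, M. and P. R\'ev\'esz (1981). \emph{Strong Approximations in Probability and Statistics}. Academic Press.

Davis, M., J. Ob\l\'oj and P. Siorpaes (2018). Pathwise stochastic calculus with local times. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54. arXiv:1508.05984.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22.

Ernst, P., L. C. G. Rogers and Q. Zhou (2017). The value of foresight. \emph{Stochastic Process. Appl.} 127. arXiv:1601.05872.

Fukasawa, M. (2010). Realized volatility with stochastic sampling. \emph{Stochastic Process. Appl.} 120.

Gloter, A. and J. Jacod (2001). Diffusions with measurement errors. I. Local asymptotic normality. \emph{ESAIM Probab. Statist.} 5.

Hayashi, T. and N. Yoshida (2005). On covariance estimation of non-synchronously observed diffusion processes. \emph{Bernoulli} 11.

Huber, P. J. (1968). Robust confidence limits. \emph{Z. Wahrsch. Verw. Gebiete} 10.

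Jacod, J. (1997). On continuous conditional Gaussian martingales and stable convergence in law. \emph{S\'eminaire de Probabilit\'es} XXXI.

Koike, Y. (2017). Time endogeneity and an optimal weight function in pre-averaging covariance estimation. \emph{Stat. Inference Stoch. Process.} 20. arXiv:1403.7889.

Kusuoka, S. (1995). Limit theorem on option replication cost with transaction costs. \emph{Ann. Appl. Probab.} 5.

Li, Y., P. A. Mykland, E. Renault, L. Zhang and X. Zheng (2014). Realized volatility when sampling times are possibly endogenous. \emph{Econometric Theory} 30.

Potiron, Y. and P. A. Mykland (2017). Estimation of integrated quadratic covariation with endogenous sampling times. \emph{J. Econometrics} 197.

Rei\ss, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. \emph{Ann. Statist.} 39.

Zhang, L. (2006). Efficient estimation of stochastic volatility using noisy observations: a multi-scale approach. \emph{Bernoulli} 12.

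\endgroup
\end{document}
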